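\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^+}
\newcommand{\Cc}{\mathcal{C}^\infty_c}
\newcommand{\p}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[The Hellinger--Kantorovich distance]{A short proof of the basic
properties\\ of the Hellinger--Kantorovich distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the dynamic transport distance of
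Kondratyev, Monsaingeon and Vorotnikov metrizes narrow convergence and makes
the finite nonnegative Radon measures a complete geodesic space. The key step
bounds the squared distance by the flat norm: one adds a small measure,
interpolates linearly, and removes the added measure. No theorem of optimal
transport is used. We also recover weak-$*$ lower semicontinuity and the
description of Lipschitz curves, and we deduce exponential convergence in the
associated population model from the ordinary Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

The Benamou--Brenier formula \cite{BB} expresses the squared quadratic
Wasserstein distance as the least kinetic energy needed to move one
probability measure to another. In 2015 three groups \cite{KMV,CPSV,LMS}
independently extended it to measures of different masses. In the version of
Kondratyev, Monsaingeon and Vorotnikov \cite{KMV}, the squared distance
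$d^2(\rho_0,\rho_1)$ is the infimum of
\[
\int_0^1\!\!\int_{\R^n}(|u_t|^2+|\nabla u_t|^2)\,\rd\rho_t\,\rd t
\qquad\text{subject to}\qquad
\p_t\rho_t+\dive(\rho_t\nabla u_t)=\rho_tu_t .
\]
Today $d$ is called the Hellinger--Kantorovich or Wasserstein--Fisher--Rao
distance.

The main result of \cite{KMV} is spread over its Theorems 1--6. It says that
$d$ is a complete geodesic distance which metrizes narrow convergence and is
weakly-$*$ lower semicontinuous, that compactly supported measures are dense,
and that the Lipschitz curves are the solutions of the above equation with
bounded speed. The remaining Theorems 7 and 8 give exponential convergence for
a population model and the functional inequality behind it. We prove all eight
theorems, with the same numbering and at least the same strength. The formal
Riemannian calculus of \cite{KMV} is not discussed.

The difficult point in the metric theory is that narrow convergence implies
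convergence for $d$. We obtain it from the inequality
\begin{equation}\label{eq:key}
d^2(\rho_0,\rho_1)\le 16\,\|\rho_1-\rho_0\|_* ,
\end{equation}
where $\|\cdot\|_*$ is a version of the flat (bounded-Lipschitz) norm. By the
Hahn--Banach theorem, $\rho_1-\rho_0$ is a source minus the divergence of a
flux, both dominated by a measure $\sigma$ of mass $\|\rho_1-\rho_0\|_*$. The
segment from $\rho_0$ to $\rho_1$ may have infinite energy, because the flux
may cross regions without mass. We therefore create $\sigma/4$, follow the
translated segment, and remove $\sigma/4$. These three moves give
\eqref{eq:key}.

We also write the energy of a curve as a supremum of linear functionals of the
curve alone, so that no potential ever has to pass to a limit. For the
population model, the entropy--entropy production inequality follows by
integrating an elementary inequality between the values of the density at two
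points. Its constant is linear in the mass, which is the optimal dependence.

Let us compare with the existing proofs. In \cite{KMV} the topology is
identified by solving a transport equation to separate the tails of a measure,
computing the distance between proportional measures, and applying the
Benamou--Brenier theorem and the characterization of Wasserstein convergence.
Semicontinuity and geodesics then use a Banach--Alaoglu theorem for varying
seminorms, and either arc-length reparametrization or a variant of the
Hopf--Rinow theorem. Liero, Mielke and Savar\'e \cite{LMS} treat far more
general base spaces. They start from a static problem, lift it to the
Wasserstein space over a cone, and must then prove that it agrees with the
dynamic one. Chizat, Peyr\'e, Schmitzer and Vialard \cite{CPSV} obtain
minimizers on bounded convex domains by Fenchel--Rockafellar duality, and leave
the topology aside. The matrix-valued theories \cite{BV,LZ} work directly with
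the dynamic problem, and show that convergence in the distance implies weak
convergence. Our proof of Theorems 1--6 needs, besides basic integration
theory, only the textbook theorems of Hahn--Banach, Riesz, Banach--Steinhaus,
Banach--Alaoglu and Arzel\`a--Ascoli. As for Theorems 7 and 8, the proof in
\cite{KMV} imports a generalized Beckner inequality and a comparison
principle, and the extensions to other entropies in \cite{KV1,KV2} use the
coarea formula and the relative isoperimetric inequality. We use the
Poincar\'e inequality instead.

Several ingredients are borrowed. Lemma~\ref{lem:lower}, the proof of the
triangle inequality and the scheme of the entropy method follow \cite{KMV}.
Lemma~\ref{lem:add} is a weak form of the Hellinger bound in \cite{CPSV}.
Dual formulas such as \eqref{eq:E} are familiar from large deviations
\cite{DG}, and producing a velocity by duality is standard
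\cite[Theorem~8.3.1]{AGS}. The Hahn--Banach step is the duality behind
Beckmann's minimal flow problem \cite[Chapter~4]{S}. Linear interpolation with
a fixed flux goes back to Moser \cite{M}, and is used to bound Wasserstein
distances in \cite{P}. Piecewise approximation of Lipschitz curves appears in
\cite{L,DNS}. That the entropy inequality needs the gradient only between two
levels of the density was observed in \cite{KV1,KV2}. The three-move proof of
\eqref{eq:key} and the two-point proof of Theorem~\ref{th:eep} are, to our
knowledge, new.

Section~\ref{sec:metric} treats the metric space and Section~\ref{sec:pop} the
population model. The Appendix (Section~\ref{sec:app}) contains the proofs of
two classical lemmas and of the entropy--entropy production inequality.

\subsection*{Notation and conventions}
\begin{itemize}
\item $\Mm$ is the set of finite nonnegative Radon measures on $\R^n$. We
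write $\pr{\rho}{f}=\int f\,\rd\rho$ and $|\rho|=\rho(\R^n)$. \emph{Narrow}
convergence is tested against bounded continuous functions, and
\emph{weak-$*$} convergence against the space $\mathcal C_0$ of continuous
functions vanishing at infinity.

\item We put $D\phi=(\phi,\nabla\phi)\in\R^{1+n}$, so that
$|D\phi|^2=\phi^2+|\nabla\phi|^2$. Gradients are taken in space only.

\item The \emph{flat norm} of a finite signed measure $\mu$ is
\[
\|\mu\|_*=\sup\{\pr{\mu}{\phi}:\ \phi\in\Cc(\R^n),\ |D\phi|\le1\}.
\]
It is weakly-$*$ lower semicontinuous, as a supremum of continuous
functionals. By mollification and cut-off, the supremum is unchanged if we
admit all Lipschitz $\phi$ with $|D\phi|\le1$ a.e. The bounded-Lipschitz
distance $d_{BL}$ of \cite{KMV} uses the constraint
$\|\phi\|_\infty+\|\nabla\phi\|_\infty\le1$ instead. Hence
\begin{equation}\label{eq:BL}
\big||\rho|-|\nu|\big|\le d_{BL}(\rho,\nu)\le\|\rho-\nu\|_*
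\le 2\,d_{BL}(\rho,\nu)\qquad(\rho,\nu\in\Mm).
\end{equation}

\item A \emph{curve} is a narrowly continuous map $t\mapsto\rho_t$ from
$[0,1]$ to $\Mm$. With $Q=(0,1)\times\R^n$, we denote by $H(\rho)$ the closure
of $\{D\phi:\phi\in\Cc(Q)\}$ in $L^2(\rd\rho_t\,\rd t;\R^{1+n})$. This is the
space $L^2(0,1;H^1(\rd\rho_t))$ of \cite{KMV}. There one starts from
$\mathcal C^1_b(Q)$, which gives the same closure by cut-off in $(t,x)$ and
mollification. For $\uu\in H(\rho)$ we set
$\|\uu_t\|^2=\pr{\rho_t}{|\uu_t|^2}$.
\end{itemize}

\section{The metric space $(\Mm,d)$}\label{sec:metric}

\subsection{Definition and basic estimates}

\begin{defi}[\cite{KMV}]
A \emph{potential} of a curve $\rho$ is an element $\uu\in H(\rho)$ such that
\begin{equation}\label{eq:CE}
\int_0^1\pr{\rho_t}{\p_t\phi+\uu\cdot D\phi}\,\rd t=0
\qquad\text{for all }\phi\in\Cc(Q).
\end{equation}
We define $d^2(\rho_0,\rho_1)$ as the infimum of $\int_0^1\|\uu_t\|^2\rd t$
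over all curves from $\rho_0$ to $\rho_1$ and their potentials.
\end{defi}

With the components of $\uu$ written as $(u,\nabla u)$, identity
\eqref{eq:CE} is the distributional form of the equation in the Introduction.

\begin{theo}\label{th:dist}
The function $d$ is finite and is a distance on $\Mm$.
\end{theo}

We begin by eliminating the potential. The \emph{energy} of a curve $\rho$ on
an open interval $J\subset(0,1)$ is
\begin{equation}\label{eq:E}
E_J(\rho)=\sup_{\phi\in\Cc(J\times\R^n)}
\int_J\pr{\rho_t}{-2\p_t\phi-|D\phi|^2}\,\rd t ,
\end{equation}
and we write $E=E_{(0,1)}$.

\begin{lem}\label{lem:energy}
\emph{(a)} A curve $\rho$ has a potential $\uu$ if and only if
$E(\rho)<\infty$, and then $E_J(\rho)=\int_J\|\uu_t\|^2\rd t$ for every $J$.
Thus $d^2(\rho_0,\rho_1)$ is the infimum of $E$ over the curves from $\rho_0$
to $\rho_1$.

\emph{(b)} If curves $\rho^k$ with uniformly bounded masses converge
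weakly-$*$ at every time to a curve $\rho$, then
$E_J(\rho)\le\liminf_kE_J(\rho^k)$.
\end{lem}

\begin{proof}
(a) Suppose $E(\rho)<\infty$ and let
$\ell(\phi)=-\int_0^1\pr{\rho_t}{\p_t\phi}\rd t$. Using all real multiples of
$\phi$ in \eqref{eq:E} gives
$\ell(\phi)^2\le E(\rho)\|D\phi\|^2_{H(\rho)}$. So $D\phi\mapsto\ell(\phi)$
extends to a bounded functional on $H(\rho)$, and its Riesz representative is
a potential.

Conversely, if $\uu$ is a potential, the integral in \eqref{eq:E} equals
\[
\int_J\pr{\rho_t}{|\uu|^2-|\uu-D\phi|^2}\,\rd t .
\]
Since $D$ commutes with multiplication by cut-off functions of $t$, the field
$\mathbf 1_J\uu$ is a limit of fields $D\phi$ with $\phi\in\Cc(J\times\R^n)$.
The supremum is therefore $\int_J\|\uu_t\|^2\rd t$.

(b) For fixed $\phi$, the integral in \eqref{eq:E} passes to the limit by
dominated convergence.
\end{proof}

\begin{rmk}[Rescaling and concatenation]\label{rmk:time}
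Running a curve in time $T$ instead of $1$ divides its potential and its
energy by $T$. Stretching the restriction to $[s,t]$ to unit time thus gives
\begin{equation}\label{eq:restrict}
d^2(\rho_s,\rho_t)\le(t-s)\int_s^t\|\uu_\tau\|^2\rd\tau .
\end{equation}
When finitely many rescaled curves with matching endpoints are concatenated,
their potentials patch to a potential $\uu$ of the resulting curve $\rho$.
Indeed, $\uu\in H(\rho)$ because the approximating test functions patch. For
$\phi\in\Cc(Q)$ the function $t\mapsto\pr{\rho_t}{\phi(t,\cdot)}$ is
continuous and vanishes at $0$ and $1$. Testing with $\eta(t)\phi$ shows that
on each piece it has the integrable weak derivative
$\pr{\rho_t}{\p_t\phi+\uu\cdot D\phi}$, and \eqref{eq:CE} follows.
\end{rmk}

\begin{lem}\label{lem:lower}
A curve of finite energy $E$ satisfies
\begin{equation}\label{eq:holder}
\|\rho_t-\rho_s\|_*\le\big(\sqrt{|\rho_0|}+\sqrt E\big)\sqrt{E\,|t-s|}.
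\end{equation}
Consequently, for all $\rho_0,\rho_1\in\Mm$,
\begin{equation}\label{eq:lower}
\|\rho_1-\rho_0\|_*\le
\big(\sqrt{|\rho_0|}+d(\rho_0,\rho_1)\big)\,d(\rho_0,\rho_1).
\end{equation}
\end{lem}

\begin{proof}
Let $M=\max_t|\rho_t|$, and let $\phi\in\Cc(\R^n)$ with $|D\phi|\le1$. Testing
\eqref{eq:CE} with $\eta(t)\phi(x)$ and using Cauchy--Schwarz, we get
\[
\pr{\rho_t-\rho_s}{\phi}=\int_s^t\pr{\rho_\tau}{\uu\cdot D\phi}\,\rd\tau
\le\sqrt{ME\,|t-s|}.
\]
By \eqref{eq:BL} it follows that
$M\le|\rho_0|+\sqrt{ME}\le\sqrt M\big(\sqrt{|\rho_0|}+\sqrt E\big)$. Hence
$\sqrt M\le\sqrt{|\rho_0|}+\sqrt E$, which proves \eqref{eq:holder}. Taking
the infimum over curves gives \eqref{eq:lower}.
\end{proof}

\begin{lem}\label{lem:add}
For all $\nu,\sigma\in\Mm$ we have $d(\nu,\nu+\sigma)\le2\sqrt{|\sigma|}$.
\end{lem}

\begin{proof}
Take $\rho_t=\nu+t^2\sigma$. Integrating by parts in time and using
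$4y-y^2\le4$,
\[
\int_0^1\pr{\rho_t}{-2\p_t\phi-|D\phi|^2}\,\rd t
\le\int_0^1\pr{\sigma}{4t\phi-t^2\phi^2}\,\rd t\le4|\sigma|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dist}]
Time reversal gives symmetry. By Remark~\ref{rmk:time},
\[
d^2(\rho_0,\rho_1)\le\frac{d^2(\rho_0,\nu)}{T}+\frac{d^2(\nu,\rho_1)}{1-T}
\qquad(0<T<1),
\]
and the infimum over $T$ is the triangle inequality. Lemma~\ref{lem:add} gives
$d(\nu,\nu)=0$ and, passing through the zero measure,
\begin{equation}\label{eq:finite}
d(\rho_0,\rho_1)\le2\sqrt{|\rho_0|}+2\sqrt{|\rho_1|}.
\end{equation}
Finally, $d$ separates points by \eqref{eq:lower}.
\end{proof}

\subsection{Topology and completeness}

\begin{theo}\label{th:dense}
Every $\rho\in\Mm$ is a $d$-limit of compactly supported measures.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:add}, the restriction of $\rho$ to $\{|x|\le R\}$ lies
within distance $2\sqrt{\rho(\{|x|>R\})}$ of $\rho$.
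\end{proof}

\begin{theo}\label{th:top}
For all $\rho_0,\rho_1\in\Mm$,
\begin{equation}\label{eq:twosided}
\tfrac1{16}\,d^2(\rho_0,\rho_1)\le\|\rho_1-\rho_0\|_*
\le4\sqrt{|\rho_0|+|\rho_1|}\;d(\rho_0,\rho_1).
\end{equation}
Convergence for $d$, convergence for $d_{BL}$ and narrow convergence are
equivalent, and $(\Mm,d)$ is complete.
\end{theo}

By \eqref{eq:BL}, the second inequality contains the bound for $d_{BL}$ in
\cite[Theorem~3]{KMV}, where the constant is $6$.

\begin{proof}
\emph{Step 1: the first inequality.} Let $b=\|\rho_1-\rho_0\|_*$. On the
subspace $\{D\phi:\phi\in\Cc(\R^n)\}$ of $\mathcal C_0(\R^n;\R^{1+n})$, the
functional $D\phi\mapsto\pr{\rho_1-\rho_0}{\phi}$ has norm $b$. By the
Hahn--Banach and Riesz theorems it is represented by an $\R^{1+n}$-valued
measure of total variation $b$. The variation $\sigma\in\Mm$ of this measure
satisfies
\[
|\sigma|=b,\qquad
\pr{\rho_1-\rho_0}{\phi}\le\pr{\sigma}{|D\phi|}
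\quad\text{for all }\phi\in\Cc(\R^n).
\]
Consider the segment $\nu_t=(1-t)\rho_0+t\rho_1+\sigma/4$. For
$\phi\in\Cc(Q)$, integration by parts in time and $\nu_t\ge\sigma/4$ give
\begin{align*}
\int_0^1\pr{\nu_t}{-2\p_t\phi-|D\phi|^2}\,\rd t
&=\int_0^1\Big(2\pr{\rho_1-\rho_0}{\phi}-\pr{\nu_t}{|D\phi|^2}\Big)\rd t\\
&\le\int_0^1\pr{\sigma}{2|D\phi|-\tfrac14|D\phi|^2}\,\rd t\le4b .
\end{align*}
Thus $d(\nu_0,\nu_1)\le2\sqrt b$. By Lemma~\ref{lem:add},
$d(\rho_i,\nu_i)\le\sqrt b$ for $i=0,1$. Adding the three bounds, we obtain
$d(\rho_0,\rho_1)\le4\sqrt b$.

\emph{Step 2: the remaining claims.} By \eqref{eq:finite}, the first factor in
\eqref{eq:lower} is at most
$3\sqrt{|\rho_0|}+2\sqrt{|\rho_1|}\le4\sqrt{|\rho_0|+|\rho_1|}$. This is the
second inequality. Moreover, \eqref{eq:BL} and \eqref{eq:lower} give
$|\rho|\le d^2(0,\rho)$, so $d$-bounded sets have bounded mass. By
\eqref{eq:twosided}, $d$ and the flat norm therefore have the same Cauchy
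sequences and the same convergent sequences in $\Mm$, with the same limits. We
conclude by \eqref{eq:BL} and the classical Lemma~\ref{lem:flat}.
\end{proof}

\subsection{Lipschitz curves}

\begin{theo}\label{th:lip}
A map $\rho:[0,1]\to\Mm$ is $L$-Lipschitz for $d$ if and only if it is
narrowly continuous and has a potential with $\|\uu_t\|\le L$ for a.e.\ $t$.
\end{theo}

\begin{proof}
Sufficiency follows from \eqref{eq:restrict}. Conversely, an $L$-Lipschitz map
$\rho$ is narrowly continuous by Theorem~\ref{th:top}. Fix $K>L$. For
$j=1,\dots,k$ join $\rho_{(j-1)/k}$ to $\rho_{j/k}$ by a curve of energy at
most $K^2/k^2$, and run these curves consecutively, each in time $1/k$. The
resulting curve $\rho^k$ has energy at most $K^2/k$ on each piece. Summing
over the pieces that meet an interval $J$, and applying \eqref{eq:restrict}
within each piece, we find
\[
E_J(\rho^k)\le K^2(|J|+2/k),\qquad d(\rho^k_t,\rho_t)\le2K/k .
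\]
By \eqref{eq:lower}, $\|\rho^k_t-\rho_t\|_*\to0$ uniformly in $t$, so
Lemma~\ref{lem:energy}(b) applies. Letting $k\to\infty$ and then
$K\downarrow L$ gives $E_J(\rho)\le L^2|J|$. Hence $\rho$ has a potential, and
$\int_J\|\uu_t\|^2\rd t\le L^2|J|$ for every $J$. Lebesgue's differentiation
theorem finishes the proof.
\end{proof}

\subsection{Weak-$*$ lower semicontinuity}

\begin{theo}\label{th:lsc}
Let $\rho_0^k\to\rho_0$ and $\rho_1^k\to\rho_1$ weakly-$*$ in $\Mm$. Then
there is a curve $\rho$ from $\rho_0$ to $\rho_1$ with
\[
d^2(\rho_0,\rho_1)\le E(\rho)\le\liminf_{k\to\infty}d^2(\rho^k_0,\rho^k_1).
\]
\end{theo}

\begin{proof}
Pass to a subsequence realizing the lower limit, and join $\rho^k_0$ to
$\rho^k_1$ by a curve with $E(\rho^k)\le d^2(\rho^k_0,\rho^k_1)+1/k$. The
masses of the endpoints are bounded by Banach--Steinhaus, so the energies are
bounded by \eqref{eq:finite}. By \eqref{eq:holder} and \eqref{eq:BL} there is
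a constant $C$ such that
\[
\|\rho^k_t-\rho^k_s\|_*\le C\sqrt{|t-s|},\qquad|\rho^k_t|\le C
\qquad\text{for all }k,s,t.
\]
Along a diagonal subsequence, $\rho^k_t$ converges weakly-$*$ for every
rational $t$. By the first bound, $\pr{\rho^k_t}{\phi}$ then converges for all
$t$ and all $\phi\in\Cc(\R^n)$. By the second, $\rho^k_t$ has a weak-$*$ limit
$\rho_t\in\Mm$ for every $t$. The first bound passes to the limit, so $\rho$
is narrowly continuous by Lemma~\ref{lem:flat}. Now apply
Lemma~\ref{lem:energy}(b).
\end{proof}

\subsection{Geodesics}

\begin{theo}\label{th:geo}
The infimum defining $d(\rho_0,\rho_1)$ is always attained. Every minimizer
satisfies $\|\uu_t\|=d(\rho_0,\rho_1)$ for a.e.\ $t$ and
$d(\rho_s,\rho_t)=|t-s|\,d(\rho_0,\rho_1)$ for all $s,t$. In particular,
$(\Mm,d)$ is a geodesic space.
\end{theo}

\begin{proof}
Theorem~\ref{th:lsc} for constant sequences provides a minimizer. Given any
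minimizer, put $L=d(\rho_0,\rho_1)$ and $e(t)=\int_0^t\|\uu_\tau\|^2\rd\tau$,
so that $e(1)=L^2$. By \eqref{eq:restrict} and Cauchy--Schwarz in $\R^2$,
\[
L\le d(\rho_0,\rho_t)+d(\rho_t,\rho_1)
\le\sqrt t\,\sqrt{e(t)}+\sqrt{1-t}\,\sqrt{L^2-e(t)}\le L .
\]
Equality in Cauchy--Schwarz forces $e(t)=L^2t$, that is, $\|\uu_t\|=L$ a.e.
Then \eqref{eq:restrict} gives $d(\rho_s,\rho_t)\le L|t-s|$ for all $s,t$. A
strict inequality for some pair would give $d(\rho_0,\rho_1)<L$ by the
triangle inequality.
\end{proof}

\section{Application to the fitness-driven population model}\label{sec:pop}

Let $\Omega\subset\R^n$ be a bounded connected open set with smooth boundary,
and let $m$ be a positive Lipschitz function on $\overline\Omega$, describing
the resources. In the model of MacCall and Cosner studied in \cite{CW,KMV}, a
population of density $\rho$ grows and moves according to its fitness $u$:
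\[
\p_t\rho+\dive(\rho\nabla u)=\rho u,\qquad u=m-\rho,
\]
with no flux through $\p\Omega$. A \emph{weak solution} with initial datum
$\rho_0$ is a nonnegative function
\[
\rho\in\mathcal C([0,\infty);L^1(\Omega))\cap
L^2_{\rm loc}([0,\infty);H^1(\Omega))\cap
L^\infty_{\rm loc}([0,\infty)\times\overline\Omega)
\]
such that, for all $T>0$ and $\phi\in\mathcal C^1([0,T]\times\overline\Omega)$,
\begin{equation}\label{eq:weak}
\int_\Omega\rho(T)\phi(T)-\int_\Omega\rho_0\,\phi(0)
=\int_0^T\!\!\int_\Omega\rho\,(\p_t\phi+Du\cdot D\phi).
\end{equation}
Existence and uniqueness are the subject of \cite{CW}. Neither is used below.

\begin{theo}\label{th:exp}
Let $\rho_0\in L^\infty(\Omega)$ be nonnegative and nonzero. Every weak
solution satisfies, for all $t\ge0$,
\[
\|\rho(t)-m\|_{L^2(\Omega)}\le e^{-\gamma t}\|\rho_0-m\|_{L^2(\Omega)},
\qquad\gamma=\kappa\int_\Omega\min\{\rho_0,m\}>0,
\]
where $\kappa=\kappa(\Omega,m)$ is the constant of Theorem~\ref{th:eep}.
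\end{theo}

\begin{proof}
On each interval $[0,T]$ the function $u$ is bounded and continuous in $L^1$,
hence continuous in $L^2$. Take $\phi=\psi(x)$ in \eqref{eq:weak} and use the
density of $\mathcal C^1(\overline\Omega)$ in $H^1$. This gives
$u(0)=m-\rho_0$ and $\p_tu\in L^2(0,T;(H^1)^*)$, with
$\pr{\p_tu}{\psi}=-\int_\Omega\rho\,Du\cdot D\psi$. By the chain rule
(Lemma~\ref{lem:chain}), for every $F\in\mathcal C^2(\R)$ with bounded $F''$
the function $\int_\Omega F(u)$ is absolutely continuous in time, and
\begin{equation}\label{eq:F}
\frac{\rd}{\rd t}\int_\Omega F(u)
=-\int_\Omega\rho\,\big(uF'(u)+F''(u)|\nabla u|^2\big).
\end{equation}

The right-hand side is nonpositive when $F$ is convex and $F'(0)=0$. The
positive part $r_+$ is a uniform limit of such functions, as one sees by
mollifying $(r-\eps)_+$. So $\int_\Omega u_+$ is nonincreasing, and
\[
\int_\Omega\rho(t)\ge\int_\Omega\big(m-u_+(t)\big)
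\ge\int_\Omega\big(m-u_+(0)\big)=\int_\Omega\min\{\rho_0,m\}.
\]
Now take $F(r)=r^2$ in \eqref{eq:F}. By Theorem~\ref{th:eep}, for a.e.\ $t$,
\[
\frac{\rd}{\rd t}\int_\Omega u^2=-2\int_\Omega\rho\,|Du|^2
\le-2\gamma\int_\Omega u^2 ,
\]
and Gr\"onwall's lemma gives the claim.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection*{The flat norm and narrow convergence}

\begin{lem}\label{lem:flat}
The flat norm induces a complete distance on $\Mm$, which metrizes narrow
convergence.
\end{lem}

\begin{proof}
Suppose $\rho^k\to\rho$ either narrowly or in the flat norm. In both cases
$|\rho^k|\to|\rho|$ and $\rho^k\to\rho$ weakly-$*$. Given $\eps>0$, choose
$\chi\in\Cc(\R^n)$ with $0\le\chi\le1$ and $\pr{\rho}{1-\chi}<\eps$. For large
$k$ we also have $\pr{\rho^k}{1-\chi}<\eps$, and hence
\[
|\pr{\rho^k-\rho}{\phi}|\le|\pr{\rho^k-\rho}{\chi\phi}|+2\eps
\]
for all continuous $\phi$ with $|\phi|\le1$. The first term on the right tends
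to zero, which gives narrow convergence. It does so uniformly over smooth
$\phi$ with $|D\phi|\le1$, because the corresponding functions $\chi\phi$ form
a precompact subset of $\mathcal C_0$ by Arzel\`a--Ascoli. This gives
convergence in the flat norm.

A Cauchy sequence has bounded masses, so a subsequence has a weak-$*$ limit
$\rho\in\Mm$. By lower semicontinuity,
$\|\rho^k-\rho\|_*\le\limsup_j\|\rho^k-\rho^j\|_*$, which tends to zero as
$k\to\infty$.
\end{proof}

\subsection*{A chain rule}

\begin{lem}\label{lem:chain}
Let $\Omega$ be bounded and open, let
$u\in L^2(0,T;H^1(\Omega))\cap\mathcal C([0,T];L^2(\Omega))$ with
$\p_tu\in L^2(0,T;H^1(\Omega)^*)$, and let $F\in\mathcal C^2(\R)$ have bounded
second derivative. Then
\[
\int_\Omega F(u(t))-\int_\Omega F(u(s))=\int_s^t\pr{\p_\tau u}{F'(u)}\,\rd\tau
\qquad(0\le s<t\le T).
\]
\end{lem}

\begin{proof}
By continuity we may assume $0<s<t<T$. The identity holds for the
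mollifications $u_\eps$ of $u$ in time. As $\eps\to0$, we have $u_\eps\to u$
in $\mathcal C([s,t];L^2)$ and $\p_\tau u_\eps\to\p_\tau u$ in
$L^2(s,t;(H^1)^*)$. The functions $F'(u_\eps)$ are bounded in $L^2(s,t;H^1)$
and converge to $F'(u)$ in $L^2(s,t;L^2)$, so they converge weakly in
$L^2(s,t;H^1)$. Both sides therefore pass to the limit.
\end{proof}

\subsection*{An entropy--entropy production inequality}

Let $\Omega\subset\R^n$ be a bounded connected open set with the cone
property. The Poincar\'e inequality \cite[Theorem~8.11]{LL} states that
$\|g-\bar g\|_{L^2}\le C\|\nabla g\|_{L^2}$ for $g\in H^1(\Omega)$, where
$\bar g$ is the mean of $g$ and $C$ depends only on $\Omega$. Equivalently,
\begin{equation}\label{eq:poincare}
\int_\Omega\!\int_\Omega|g(x)-g(y)|^2\,\rd x\,\rd y
\le C_\Omega\int_\Omega|\nabla g|^2 .
\end{equation}

\begin{theo}\label{th:eep}
Let $m$ be a Lipschitz function on such a set $\Omega$, with $\inf m>0$. There
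is $\kappa=\kappa(\Omega,m)>0$ such that every nonnegative
$\rho\in H^1(\Omega)$ satisfies
\begin{equation}\label{eq:eep}
\kappa\Big(\int_\Omega\rho\Big)\int_\Omega|\rho-m|^2
\le\int_\Omega\rho\,\big(|\rho-m|^2+|\nabla(\rho-m)|^2\big).
\end{equation}
\end{theo}

\begin{proof}
Put $u=m-\rho$, $\delta=\frac13\inf m$, $M=\sup m$, $K=2M/\delta$, and
\[
g=\min\{\max\{\rho,\delta\},2\delta\}.
\]
We claim that for all $x,y\in\Omega$,
\begin{equation}\label{eq:twopoint}
\rho(y)u(x)^2\le K\rho(x)u(x)^2+K^2\rho(y)u(y)^2
+\frac{2M^3}{\delta^2}\,|g(x)-g(y)|^2 .
\end{equation}
Note that $|u|\le\max\{M,\rho\}$. There are three cases.
\begin{itemize}
\item If $\rho(y)\le K\rho(x)$, the first term suffices.
\item If $\rho(y)>K\rho(x)$ and $|u(y)|\ge\delta$, then
$|u(x)|\le\max\{M,\rho(y)\}\le M+|u(y)|\le K|u(y)|$, and the second term
suffices.
\item If $\rho(y)>K\rho(x)$ and $|u(y)|<\delta$, then $2\delta<\rho(y)<2M$ and
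$\rho(x)<\delta$. So $g(y)-g(x)=\delta$, the left-hand side is at most $2M^3$,
and the third term suffices.
\end{itemize}

Next, $g\in H^1(\Omega)$ and
$\nabla g=(\nabla m-\nabla u)\mathbf 1_{\{\delta<\rho<2\delta\}}$ a.e. On
$\{\delta<\rho<2\delta\}$ both $\rho$ and $u$ exceed $\delta$. Hence, almost
everywhere in $\Omega$,
\begin{equation}\label{eq:gradg}
|\nabla g|^2\le\frac{2\rho}{\delta}
\Big(\frac{\|\nabla m\|_\infty^2}{\delta^2}\,u^2+|\nabla u|^2\Big).
\end{equation}
Integrate \eqref{eq:twopoint} over $\Omega\times\Omega$, and bound the last
term by \eqref{eq:poincare} and \eqref{eq:gradg}. The result is
\eqref{eq:eep}.
\end{proof}

\begin{rmk}
In \cite[Theorem~8]{KMV} the factor $\kappa\int_\Omega\rho$ is replaced by
$\Phi(\int_\Omega\rho)$, for some continuous strictly increasing $\Phi$ with
$\Phi(0)=0$. The function constructed there is quadratic near zero, whereas we
obtain $\Phi(s)=\kappa s$. Testing with $\rho=\lambda m$, $\lambda>0$, shows
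that every admissible $\Phi$ satisfies $\Phi(s)\le Cs$, so linear dependence
on the mass is optimal.
\end{rmk}

\end{document}
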